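# Which intuitionistic extensions of S4 are finitely axiomatizable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simpson associated an intuitionistic modal logic with every geometric frame condition and gave Hilbert systems for a family of Horn conditions. The axiomatization problem for other conditions dates from 1994. We show that above $\sf IS4$ finite axiomatizations rarely exist. Among all geometric theories of preorders that allow arbitrarily long forks, $\sf IS4$ is the only finitely axiomatizable logic that arises. For universal theories of trees we give explicit complete calculi and an exact criterion for finite axiomatizability. Among theories insensitive to the lengths of chains, exactly two logics are finitely axiomatizable: $\sf IS4$ and the logic $\sf IS4.3$ of linear frames.

## 1. Introduction

The logic $\sf IS4$ belongs to the family of intuitionistic modal logics developed by Fischer Servi [3], Plotkin and Stirling [11] and Simpson [13]. Much work on this family has concerned finite models. Balbiani, Diéguez and Fernández-Duque [1] proved the finite model property for three relatives of $\sf IS4$, and proofs for $\sf IS4$ and $\sf IK4$ are now available [2, 5]. This paper concerns another question left by Simpson's thesis: how to axiomatize the intuitionistic logic of a given frame condition.

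Simpson's proposal is to read the standard translation intuitionistically. A geometric theory $T$ then determines a logic ${\sf Sim}(T)$, which has a normalizing labelled natural deduction system. He obtained Hilbert systems for seriality and a family of Horn conditions (see also [9]). He also observed that the usual axiom for directedness is incomplete [13, Ch. 6] (see also [10]). A second candidate, closer to the semantics of [1, 3], is the logic ${\sf Bi}(T)$ of birelational frames whose modal relation obeys $T$. Both contain the set ${\sf Geo}(T)$ of classically valid geometric implications, defined in Section 2. Our negative results cover every logic between ${\sf Geo}(T)$ and ${\sf Sim}(T)$, so they do not depend on a choice between the two approaches.

Let $Y_n$ be the poset consisting of an $n$-element chain, the *stem*, followed by two mutually incomparable $n$-element chains. A theory *forks* if, for every $n$, one of its models contains $Y_n$ as an induced suborder.

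**Theorem A.** *Let $T$ be a geometric theory of preorders that forks. If every finite tree is a model of $T$, then ${\sf Bi}(T)={\sf Sim}(T)={\sf IS4}$. Otherwise no logic between ${\sf Geo}(T)$ and ${\sf Sim}(T)$ is finitely axiomatizable.*

This applies to directedness and to width at most $n$ for each $n\ge2$, although the corresponding classical logics are finitely axiomatizable. Preservation of finite axiomatizability, a desideratum listed in [12], is therefore incompatible with both approaches.

Next, let $\mathcal K$ be a class of finite trees closed under subtrees, and let $T_{\mathcal K}$ say that all finite rooted suborders belong to $\mathcal K$. An *obstruction* is a tree outside $\mathcal K$ whose proper connected subtrees all belong to $\mathcal K$.

**Theorem B.** *We have ${\sf Bi}(T_{\mathcal K})={\sf Sim}(T_{\mathcal K})$, and this logic is axiomatized over $\sf IS4$ by one explicit formula for each node of each obstruction. It is finitely axiomatizable if and only if $\mathcal K$ has finitely many obstructions.*

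Finally, call $T$ *stretchable* if the posets among its models are closed under replacing a point by a finite chain. Put
$${\sf IS4.3}={\sf IS4}+\big(\Diamond p\wedge\Diamond q\to\Diamond(p\wedge\Diamond q)\vee\Diamond(q\wedge\Diamond p)\big)+\big(\Diamond(p\wedge\Box q)\to\Box(\Diamond p\vee q)\big).$$

**Theorem C.** *If $T$ is stretchable, then either ${\sf Bi}(T)={\sf Sim}(T)\in\{{\sf IS4},{\sf IS4.3}\}$, or no logic between ${\sf Geo}(T)$ and ${\sf Sim}(T)$ is finitely axiomatizable.*

The negative results come from one construction. We place a configuration forbidden by $T$ at the end of a long modal path. Along the path we insert *shortcuts*, each of which lies intuitionistically above all its modal successors except the next node. A formula that lists the whole path cannot use a shortcut, and so detects the configuration. A short formula cannot distinguish all the nodes, so for it some shortcut replaces the rest of the frame.

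The encoding of tree sequents by formulas in Section 4 is Simpson's [13, Ch. 6]. The labelled frames of Section 3 are a form of the quasimodel method, used for expanding products in [4]. For classical non-finite axiomatizability results of a related kind, see [6, 8].

*Layout.* Section 2 fixes syntax and semantics, and Section 3 introduces labelled frames. Sections 4 and 5 prove soundness and completeness of the calculi for trees. The second part of the paper is negative: Section 6 constructs the frames with shortcuts, and Section 7 applies them. Section 8 derives the three theorems.

## 2. Syntax and Semantics

### 2.1 Deductive calculi

Formulas are built from variables and $\bot$ using $\wedge,\vee,\to,\Diamond,\Box$. A *logic* is a set of formulas that contains the intuitionistic tautologies and is closed under substitution, modus ponens and necessitation. It is *finitely axiomatizable* if it is the least logic containing some finite set.

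The logic $\sf IS4$ has the following axioms.

- $\Box(p\to q)\to(\Box p\to\Box q)$ and $\Box(p\to q)\to(\Diamond p\to\Diamond q)$.
- $\Box p\to p$, $\ p\to\Diamond p$, $\ \Box p\to\Box\Box p$ and $\Diamond\Diamond p\to\Diamond p$.
- $\neg\Diamond\bot$ and $\Diamond(p\vee q)\to\Diamond p\vee\Diamond q$.
- **FS**: $(\Diamond p\to\Box q)\to\Box(p\to q)$.

In $\sf IS4$, $\Box$ preserves finite conjunctions, $\Diamond$ preserves finite disjunctions, and $\Box p\wedge\Diamond q\to\Diamond(p\wedge q)$ is derivable. We write **GD** for $(p\to q)\vee(q\to p)$.

### 2.2 Semantics

An *$\sf IS4$ frame* is a set with two preorders $\preccurlyeq$ and $\sqsubseteq$ satisfying:

- *forward confluence:* if $x\preccurlyeq x'$ and $x\sqsubseteq y$, then $x'\sqsubseteq y'$ for some $y'\succcurlyeq y$;
- *backward confluence:* if $x\sqsubseteq y\preccurlyeq y'$, then $x'\sqsubseteq y'$ for some $x'\succcurlyeq x$.

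Valuations are $\preccurlyeq$-upward closed, and the propositional connectives are read intuitionistically along $\preccurlyeq$. The formula $\Diamond\varphi$ holds at $x$ if $\varphi$ holds at some $y\sqsupseteq x$. The formula $\Box\varphi$ holds at $x$ if $\varphi$ holds at $y$ whenever $x\preccurlyeq x'\sqsubseteq y$.

Truth persists along $\preccurlyeq$, and the formulas valid on a frame form a logic containing $\sf IS4$. If the $\preccurlyeq$-successors of each point form a chain, **GD** is valid [1, 13].

The words *successor* and *monotone* refer to $\sqsubseteq$ unless stated otherwise. The *cone* of $x$ is $\langle x\rangle=\{y:x\sqsubseteq y\}$.

A *geometric theory* is a set of sentences $\forall\bar x(\varphi\to\psi)$, where $\varphi,\psi$ are built from $x\sqsubseteq y$, $x=y$, $\top$ and $\bot$ using $\wedge,\vee,\exists$. Throughout, $T$ is a geometric theory that includes reflexivity and transitivity and has a nonempty model. Since monotone maps preserve positive existential formulas, the models of $T$ are closed under retracts and directed colimits.

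A *system* of models of $T$ consists of a poset $I$, models $A_i$ for $i\in I$, and monotone maps $h_{ij}\colon A_i\to A_j$ for $i\le j$ that respect identities and composition. It determines an $\sf IS4$ frame on the pairs $(i,a)$ with $a\in A_i$. In this frame $(i,a)\preccurlyeq(j,h_{ij}a)$ for $i\le j$, and $(i,a)\sqsubseteq(i,b)$ when $a\sqsubseteq b$ in $A_i$.

**Definition 2.1.**

1. ${\sf Sim}(T)$ is the set of formulas valid on all systems of models of $T$.
2. ${\sf Bi}(T)$ is the set of formulas valid on all $\sf IS4$ frames in which each cone, ordered by $\sqsubseteq$, is isomorphic to a cone of a model of $T$.
3. ${\sf Geo}(T)$ is the set of implications $\varphi\to\psi$ that are classically valid on all models of $T$, where $\varphi$ contains no $\to$, and $\psi$ contains neither $\to$ nor $\Box$.

Systems are the Kripke frames for $T$ in intuitionistic first-order logic. Thus ${\sf Sim}(T)$ consists of the formulas whose standard translations follow intuitionistically from $T$, as in [13]. We use only the semantic definition.

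**Lemma 2.2.** ${\sf Geo}(T)\subseteq{\sf Bi}(T)\subseteq{\sf Sim}(T)$.

*Proof.* The second inclusion is immediate. For the first, take $\varphi\to\psi\in{\sf Geo}(T)$. If $\varphi$ holds at $x$, it holds classically at $x$ in $\langle x\rangle$. Hence so does $\psi$, and for $\psi$ the two notions of truth agree. ∎

### 2.3 Trees

A *tree* is a finite poset with a least element, its *root*, in which the predecessors of each node form a chain. A *subtree* is a subset that has a least element, with the induced order. It is *connected* if it contains all nodes lying between two of its members.

A nonempty class $\mathcal K$ of trees is *hereditary* if it is closed under isomorphisms and subtrees. Every tree outside $\mathcal K$ has a connected subtree that is an obstruction. We count obstructions up to isomorphism.

The models of $T_{\mathcal K}$ are the posets in which every finite subset with a least element is a tree in $\mathcal K$. This theory is geometric. Besides the poset axioms it contains, for each finite rooted poset $\pi\notin\mathcal K$, the sentence
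$$\forall\bar x\Big(\bigwedge_{u\sqsubseteq v}x_u\sqsubseteq x_v\to\bigvee_{u\not\sqsubseteq v}x_u\sqsubseteq x_v\Big),$$
where $u,v$ range over $\pi$.

Conversely, we write $\mathcal K_T$ for the class of trees that are models of $T$.

**Lemma 2.3.** *Let $A$ be a model of $T$.*

1. *Every finite lattice that is an induced suborder of $A$ is a model of $T$.*
2. *Let $g\colon\tau\to A$ be monotone, where $\tau$ is a tree. Suppose that $g(v)\not\sqsubseteq g(u)$ whenever $u\sqsubset v$, and that $g(u),g(v)$ have no common successor whenever $u,v$ are incomparable. Then $\tau\in\mathcal K_T$.*
3. *$\mathcal K_T$ is hereditary.*

*Proof.* For (1), retract $b\in A$ to the join of the lattice elements below it. For (2), the nodes $u$ with $g(u)\sqsubseteq b$ form a chain. Send $b$ to the greatest of them, or to the root if there are none. This map is monotone and left inverse to $g$. Finally, $\mathcal K_T$ contains the one-point tree by (1), and is closed under subtrees by (2). ∎

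## 3. Labelled Frames

Let $\Sigma$ be a set of formulas closed under subformulas.

**Definition 3.1.** A *$\Sigma$-labelling* of a preorder $A$ is a map $\lambda\colon A\to2^\Sigma$ such that, for formulas in $\Sigma$:

- (L1) $\bot\notin\lambda(a)$; a conjunction is in $\lambda(a)$ iff both conjuncts are; and a disjunction is in $\lambda(a)$ iff some disjunct is.
- (L2) If $\varphi,\ \varphi\to\psi\in\lambda(a)$, then $\psi\in\lambda(a)$.
- (L3) If $\Box\varphi\in\lambda(a)$ and $a\sqsubseteq b$, then $\varphi\in\lambda(b)$.
- (L4) $\Diamond\varphi\in\lambda(a)$ iff $\varphi\in\lambda(b)$ for some $b\sqsupseteq a$.

An *arrow* between labelled preorders is a monotone map $h$ with $\lambda(a)\subseteq\lambda(ha)$ for all $a$. A set $\mathcal A$ of labelled preorders is *witnessed* if, whenever $a\in A\in\mathcal A$:

- (W1) For each $\varphi\to\psi\in\Sigma\setminus\lambda(a)$, there is an arrow $h$ from $A$ to a member of $\mathcal A$ with $\varphi\in\lambda(ha)$ and $\psi\notin\lambda(ha)$.
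- (W2) For each $\Box\varphi\in\Sigma\setminus\lambda(a)$, there are an arrow $h$ from $A$ to a member of $\mathcal A$ and a point $b\sqsupseteq ha$ with $\varphi\notin\lambda(b)$.

**Lemma 3.2.** *If $\mathcal A$ is a witnessed set of $\Sigma$-labelled models of $T$, then every formula of $\Sigma\cap{\sf Sim}(T)$ belongs to every label.*

*Proof.* Let $I$ be the set of finite sequences $A_0\to A_1\to\dots\to A_r$ of arrows within $\mathcal A$, where $r\ge0$, ordered by extension. Assign to each sequence its last object, and use compositions of arrows as the transition maps. Make $p$ true at $(i,a)$ iff $p\in\lambda(a)$.

By induction, $\varphi\in\Sigma$ holds at $(i,a)$ iff $\varphi\in\lambda(a)$. The case of $\to$ uses (L2), (W1) and the fact that arrows preserve labels. The case of $\Box$ uses (L3) and (W2) in the same way. The other cases are (L1) and (L4). ∎

## 4. Soundness

Fix a hereditary class $\mathcal K$. A *sequent* $S=(\tau,\gamma,g,\chi)$ consists of a tree $\tau$, a formula $\gamma_u$ at each node $u$, a *goal node* $g$ and a *goal formula* $\chi$. The *goal path* runs from the root to $g$.

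For each node $u$, put
$$D_u=\gamma_u\wedge\bigwedge\{\Diamond D_v: v\text{ is a child of }u\}.$$
For $u$ on the goal path, let $E_u$ be the same conjunction restricted to children off that path. Put $f_g=E_g\to\chi$. For any other $u$ on the path, put $f_u=E_u\to\Box f_v$, where $v$ is the next node of the path. The *formula of $S$* is $f(S)=f_{\rm root}$.

There are two kinds of *moves* on a sequent.

- A *contraction* identifies a node with its parent and conjoins their formulas.
- A *shift* takes two distinct children $u,v$ of one node and makes $v$ a child of $u$.

The goal is carried along in both cases. A contraction decreases the number of nodes. A shift preserves it and increases the number of comparable pairs. Hence every sequence of moves terminates.

**Definition 4.1.** Let $\pi$ be an obstruction of $\mathcal K$ and $g\in\pi$. Let $S=(\pi,(p_u)_{u\in\pi},g,q)$, with distinct variables. Define
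$$\mathbf M(\pi,g)\ =\ \bigwedge\{f(S'):S'\text{ results from }S\text{ by one move}\}\to f(S).$$
The logic $\Lambda_{\mathcal K}$ is $\sf IS4$ together with all the formulas $\mathbf M(\pi,g)$.

**Lemma 4.2.** *In a model on an $\sf IS4$ frame, $f(S)$ fails at $a$ iff there is a monotone map $r$ from $\tau$ to the frame such that $a\preccurlyeq r({\rm root})$, each $\gamma_u$ holds at $r(u)$, and $\chi$ fails at $r(g)$.*

*Proof.* Given $r$, each $D_u$ holds at $r(u)$. Working back from $g$, each $f_u$ fails at $r(u)$. So $f(S)$ fails at $a$ by persistence.

For the converse, use induction on the length of the goal path. If $g$ is the root, choose $r(g)\succcurlyeq a$ where $E_g$ holds and $\chi$ fails, and choose witnesses for the diamonds.

Otherwise let $u$ be the root and $v$ the next node. There are $a\preccurlyeq a'\sqsubseteq b$ such that $E_u$ holds at $a'$ and $f_v$ fails at $b$. Induction defines $r$ on $\langle v\rangle$, with $b\preccurlyeq r(v)$. Backward confluence gives $r(u)\succcurlyeq a'$ with $r(u)\sqsubseteq r(v)$. As $E_u$ holds at $r(u)$, we can extend $r$ to the other children of $u$ and their cones. ∎

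**Proposition 4.3.** $\Lambda_{\mathcal K}\subseteq{\sf Bi}(T_{\mathcal K})$.

*Proof.* Suppose that the conclusion of $\mathbf M(\pi,g)$ fails at $a$, and take $r$ from Lemma 4.2. It maps $\pi$ into a rooted model of $T_{\mathcal K}$, so it is not an order embedding.

If $r$ identifies a node with its parent, it factors through a contraction. Otherwise $r(u)\sqsubseteq r(v)$ for some incomparable $u,v$. Let $u'\sqsubseteq u$ and $v'\sqsubseteq v$ be distinct children of the same node. Both $r(u')$ and $r(v')$ lie below $r(v)$, so they are comparable, and $r$ factors through a shift.

In either case, Lemma 4.2 shows that some $f(S')$ fails at $a$. ∎

## 5. Completeness

In this section $\vdash$ is derivability in $\Lambda_{\mathcal K}$, and $\varphi\vdash\psi$ means $\vdash\varphi\to\psi$. A sequent $S$ is *consistent* if $\nvdash f(S)$. To *add* a formula at $u$ is to conjoin it to $\gamma_u$.

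We use the following principle. Suppose that $S_1,\dots,S_k$, with $k\ge0$, arise from $S$ by changes inside $\langle u\rangle$. Then $\bigwedge_i f(S_i)\vdash f(S)$ provided that
$$
\begin{cases}
\bigwedge_i f_u(S_i)\vdash f_u(S) & \text{if }u\text{ is on the goal path},\\
D_u(S)\vdash\bigvee_iD_u(S_i)&\text{otherwise.}
\end{cases}\tag{$*$}
$$
This follows by induction towards the root. Indeed, $\psi\mapsto\gamma\wedge\Diamond\psi$ preserves finite disjunctions, $\psi\mapsto(\gamma\wedge\Diamond\psi\to\theta)$ turns them into conjunctions, and $\psi\mapsto(\gamma\to\Box\psi)$ preserves finite conjunctions.

**Lemma 5.1.** *Let $S$ be consistent, and let $u$ be a node.*

1. *If $\gamma_u\vdash\varphi_1\vee\dots\vee\varphi_k$, then some $\varphi_i$ can be added consistently at $u$. In particular, $\gamma_u\nvdash\bot$.*
2. *If $v$ is a child of $u$ and $\gamma_u\vdash\Box\varphi$, then $\Box\varphi$ can be added consistently at $v$.*
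3. *If $v$ is a child of $u$ and $\gamma_v\vdash\Diamond\varphi$, then $\Diamond\varphi$ can be added consistently at $u$.*
4. *If $\gamma_u\vdash\Diamond\varphi$, then $u$ can consistently be given a new child carrying $\varphi$.*
5. *If $\tau\notin\mathcal K$, then some move yields a consistent sequent.*

*Proof.* Items (1) and (4) follow directly from $(*)$.

For (2), we have $\gamma_u\vdash\Box\Box\varphi$. If $v$ is off the goal path, then $\gamma_u\wedge\Diamond D_v\vdash\Diamond(D_v\wedge\Box\varphi)$. If $v$ is on it, the new $f_v$ is equivalent to $\Box\varphi\to f_v$, and $\gamma_u\wedge\Box(\Box\varphi\to f_v)\vdash\Box f_v$. In both cases $(*)$ applies.

For (3), if $v$ is off the goal path, then $\Diamond D_v\vdash\Diamond\varphi$. If $v$ is on it, the new $f_u$ together with $E_u$ yields $\Diamond\Diamond\varphi\to\Box f_v$. By **FS** we obtain $\Box(\Diamond\varphi\to f_v)$. The antecedent of $f_v$ implies $\Diamond\varphi$, so we obtain $\Box f_v$, as required.

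For (5), let $\pi$ be a connected subtree of $\tau$ that is an obstruction, and let $t$ be its root. Each move on $\pi$ is a move on $\tau$. For $u\in\pi$, substitute for $p_u$ the conjunction of $\gamma_u$ and of all $\Diamond D_v$ such that $v$ is a child of $u$ outside both $\pi$ and the goal path.

Suppose that $t$ is on the goal path, and let $g'$ be the last node of that path in $\pi$. Substitute $\chi$ for $q$ if $g'=g$. Otherwise substitute $\Box f_v$, where $v$ follows $g'$ on the path. Up to equivalence, $\mathbf M(\pi,g')$ becomes $\bigwedge_{S'}f_t(S')\to f_t(S)$, where $S'$ ranges over the results of moves on $\pi$.

If $t$ is off the goal path, use $\mathbf M(\pi,t)$ and substitute $\bigvee_{S'}D_t(S')$ for $q$. The premises become theorems, and we obtain $D_t(S)\vdash\bigvee_{S'}D_t(S')$. Again $(*)$ applies. ∎

A *canonical tree* is a rooted, possibly infinite, model of $T_{\mathcal K}$ whose points are labelled by proper prime theories of $\Lambda_{\mathcal K}$ so that (L3) and (L4) hold. This is a $\Sigma$-labelling for the set $\Sigma$ of all formulas. A canonical tree *realizes* $S$ if there is a root-preserving monotone map $r$ from $\tau$ into it with $\gamma_u\in\lambda(r(u))$ for all $u$ and $\chi\notin\lambda(r(g))$.

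**Lemma 5.2.** *A sequent is consistent iff it is realized in a countable canonical tree.*

*Proof.* If $r$ realizes $S$, then $D_u\in\lambda(r(u))$ by (L4). Working back from $g$ with (L3), we get $f_u\notin\lambda(r(u))$ along the goal path. Thus $f(S)$ is not a theorem.

Conversely, start from a consistent $S$ and build a sequence of consistent sequents. They are connected by monotone maps that preserve the root and goal and strengthen the formulas at the nodes. Schedule the following tasks fairly, applying each to the current images of the nodes concerned.

- If $\gamma_u\vdash\varphi\vee\psi$, add a disjunct at $u$.
- If $u\sqsubseteq v$ and $\gamma_u\vdash\Box\varphi$, propagate $\Box\varphi$ from $u$ to $v$.
- If $u\sqsubseteq v$ and $\gamma_v\vdash\varphi$, propagate $\Diamond\varphi$ from $v$ to $u$.
- If $\gamma_u\vdash\Diamond\varphi$, give $u$ a child carrying $\varphi$.

Each task takes finitely many applications of Lemma 5.1(1)–(4). After each task, apply Lemma 5.1(5) until the tree belongs to $\mathcal K$.

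The colimit $A$ of the trees is a countable rooted model of $T_{\mathcal K}$. Let $\lambda(a)$ consist of all $\varphi$ such that, at some stage, $\gamma_u\vdash\varphi$ for a node $u$ representing $a$. By Lemma 5.1(1) and the scheduled tasks, these are proper prime theories satisfying (L3) and (L4). If $\chi$ belonged to the label of the goal, then $\gamma_g\vdash\chi$ at some stage. This would make $f_g$, and hence the formula of that sequent, derivable. So $A$ realizes $S$. ∎

**Theorem 5.3.** *We have $\Lambda_{\mathcal K}={\sf Bi}(T_{\mathcal K})={\sf Sim}(T_{\mathcal K})$. Moreover, every formula outside this logic fails in a system of rooted models of $T_{\mathcal K}$.*

*Proof.* We show that the canonical trees with domain contained in $\mathbb N$ form a witnessed set. Canonical trees form an elementary class in the countable language with $\sqsubseteq$, a constant for the root, and a predicate $P_\varphi$ for each formula $\varphi$.

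Let $A$ be a countable canonical tree, and suppose that $\varphi\to\psi\notin\lambda(a)$. Consider the axioms of this class, the positive diagram of $A$, and $P_\varphi(a)\wedge\neg P_\psi(a)$. A finite part of the diagram is described by a finite subtree $\tau$ containing the root and $a$, together with formulas $\gamma_u\in\lambda(u)$.

The sequent $(\tau,\gamma,a,\varphi\to\psi)$ is realized in $A$, so it is consistent. Adding $\varphi$ at $a$ and changing the goal formula to $\psi$ gives an equivalent formula. By Lemma 5.2, the finite part is satisfiable. Compactness and the Löwenheim–Skolem theorem now give the arrow required by (W1).

For (W2), argue in the same way with a new constant $b$ satisfying $a\sqsubseteq b\wedge\neg P_\varphi(b)$. The formula of $(\tau,\gamma,a,\Box\varphi)$ is unchanged, up to equivalence, if we give $a$ a child carrying $\top$ and put the goal $\varphi$ at that child.

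If $\nvdash\varphi$, the one-node sequent carrying $\top$ with goal formula $\varphi$ is consistent. So $\varphi$ is missing from some label, and it fails in the system built in Lemma 3.2. Lemma 2.2 and Proposition 4.3 give the remaining inclusions. ∎

**Corollary 5.4.** *If $\mathcal K$ is the class of all trees, then $\Lambda_{\mathcal K}={\sf IS4}$. If $\mathcal K$ is the class of finite chains, then $\Lambda_{\mathcal K}={\sf IS4.3}$. The logic $\sf IS4.3$ is valid on every $\sf IS4$ frame whose cones are totally preordered by $\sqsubseteq$.*

*Proof.* In the first case there are no obstructions.

The first extra axiom of $\sf IS4.3$ is clearly valid on frames with totally preordered cones. For the second, suppose that $\Diamond(p\wedge\Box q)$ holds at $x$ and that $x\preccurlyeq x'\sqsubseteq z$. By persistence, $p\wedge\Box q$ holds at some $y\sqsupseteq x'$. If $z\sqsubseteq y$, then $\Diamond p$ holds at $z$. If $y\sqsubseteq z$, then $q$ holds at $z$. Theorem 5.3 therefore gives ${\sf IS4.3}\subseteq\Lambda_{\mathcal K}$ for chains.

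The only obstruction to being a chain is a root with two children. In $\sf IS4.3$, the two shifted premises already imply the conclusion of $\mathbf M(\pi,g)$. When $g$ is the root, this follows from the first extra axiom. When $g$ is a leaf, it follows from
$$\Diamond r\wedge\Box(r\to\Box s)\wedge\Box(\Diamond r\to s)\to\Box s,$$
with $s=p_g\to q$ and $r$ the variable of the other leaf. To derive this formula, obtain $\Diamond(r\wedge\Box s)$ from its first two conjuncts and apply the second extra axiom. ∎

## 6. Scaffolds

We now construct frames that refute a long valid formula while validating all short ones.

**Definition 6.1.** A *scaffold* consists of a finite poset $(P,\sqsubseteq)$ with least element $\rho$ and three subsets:

1. a tree $\pi$ containing $\rho$, such that all points of $P\setminus\pi$, called *caps*, are maximal in $P$;
2. a nonempty set $U\subseteq\pi\setminus\{\rho\}$ of *shortcuts*, such that each $w\in U$ has exactly one child $w^+$ in $\pi$, and $w^+\notin U$;
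3. a subtree $G$ of $\pi\setminus U$, no two incomparable nodes of which have a common successor in $P$.

Put $Z=\bigcup_{w\in U}\langle w\rangle$. The *frame of the scaffold* is $F=P\cup\{\infty\}$. We extend $\sqsubseteq$ by letting $\langle\infty\rangle=Z\cup\{\infty\}$; no point of $P$ has $\infty$ as a successor. We define
$$y\preccurlyeq x\quad\text{iff}\quad y=x,\ \text{ or }\ x=\infty,\ \text{ or }\ \big(x\in U\text{ and }y\in\langle x\rangle\setminus\{x^+\}\big).$$

**Lemma 6.2.** *$F$ is an $\sf IS4$ frame. If there are no caps, it validates **GD**.*

*Proof.* For $w\in U$, the set $\langle w\rangle\setminus\{w,w^+\}$ is upward closed under $\sqsubseteq$. Hence
$$\text{if }y\preccurlyeq x,\ y\ne x\text{ and }y\sqsubseteq z,\text{ then }z\preccurlyeq x.\tag{1}$$
This gives transitivity of $\preccurlyeq$. It also gives forward confluence, since $x\sqsubseteq x$. For backward confluence, if $z\sqsubseteq y\preccurlyeq x$ with $x\ne y$, then $z\preccurlyeq\infty\sqsubseteq x$.

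If there are no caps, the shortcuts $\sqsubseteq$-below a given point form a chain. For shortcuts $w\sqsubset w'$ we have $w'\preccurlyeq w$. Hence the $\preccurlyeq$-successors of each point form a chain. ∎

### 6.1 A formula that detects the scaffold

Let $\sigma$ be the tree $\pi\setminus U$, and take a variable $p_z$ for each $z\in P$. For $x\in\sigma$, put
$$\delta_x=p_x\wedge\bigwedge\{\Diamond\delta_y:y\text{ is a child of }x\text{ in }\sigma\},$$
and let $\delta=\delta_\rho$. Write $\delta[u:\theta]$ for the result of replacing the occurrence of $p_u$ by $p_u\wedge\theta$, and similarly for two nodes. Define
$$\alpha\ =\ \delta\wedge\Box\bigvee_{z\in P}p_z\ \to\ \bigvee_{u\sqsubset v}\delta[v:\Diamond p_u]\ \vee\ \bigvee_{u\parallel v}\ \bigvee_{z\in P}\delta[u:\Diamond p_z,\ v:\Diamond p_z].$$
Here $u,v$ range over $G$, and $\parallel$ denotes incomparability.

**Lemma 6.3.** *If $G\notin\mathcal K_T$, then $\alpha\in{\sf Geo}(T)$.*

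*Proof.* Suppose that the antecedent holds classically at a point $a$ of a model of $T$. There is a monotone map $g$ from $\sigma$ into this model with $g(\rho)=a$ and with $p_x$ true at each $g(x)$. Apply Lemma 2.3(2) to the restriction of $g$ to $G$. Either $g(v)\sqsubseteq g(u)$ for some $u\sqsubset v$, or $g(u),g(v)$ have a common successor for some $u\parallel v$. In the second case that successor satisfies some $p_z$. Each case gives a disjunct of the conclusion. ∎

**Lemma 6.4.** *$F$ does not validate $\alpha$.*

*Proof.* Make $p_z$ true exactly at the points $x\succcurlyeq z$. Every point satisfies some $p_z$, and $\delta$ holds at $\rho$. Thus the antecedent holds at $\rho$.

For $u,z\in P$, we claim that
$$\Diamond p_z\text{ holds at }u\quad\text{iff}\quad u\sqsubseteq z.\tag{2}$$
Indeed, if $u\sqsubseteq x$ and $z\preccurlyeq x$, then $x\in P$, and so $x\sqsubseteq z$. The converse is immediate.

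A disjunct of the conclusion that holds at $\rho$ gives a monotone map $g\colon\sigma\to P$ with $g(\rho)=\rho$ and $x\preccurlyeq g(x)$ for all $x$. The additional diamonds hold at the corresponding images.

We show by induction that $g$ is the inclusion map. Let $y$ be a child of $x$ in $\sigma$, with $g(x)=x$. If $g(y)\ne y$, then $g(y)$ is a shortcut $w$ with $x\sqsubset w\sqsubset y$ and $y\ne w^+$. All nodes of $\pi$ strictly between $x$ and $y$ are shortcuts, and shortcuts are never consecutive. Hence $y=w^+$, a contradiction.

By (2), the disjunct now says either that $v\sqsubseteq u$ for some $u\sqsubset v$, or that two incomparable nodes of $G$ have a common successor. Both are impossible. ∎

### 6.2 Short formulas

Fix a valuation on $F$ and a finite set $\Sigma$ closed under subformulas. Let $\lambda(x)$ be the set of formulas of $\Sigma$ true at $x$. A shortcut $w$ is *absorbing* if $\lambda(z)\subseteq\lambda(w)$ for every $z\in\langle w\rangle$.

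**Lemma 6.5.** *Every chain of more than $2^{|\Sigma|}$ shortcuts contains an absorbing shortcut.*

*Proof.* Choose $w\sqsubset v$ in the chain with $\lambda(w^+)=\lambda(v^+)$. Every member of $\langle w\rangle$ other than $w^+$ is $\preccurlyeq w$, so its label is contained in $\lambda(w)$. This applies to $v^+$, and therefore the label of $w^+$ is also contained in $\lambda(w)$. ∎

Call $A\subseteq F$ *saturated* if, whenever $y\in A$ and $y\sqsubseteq z$, there is $z'\in A$ with $y\sqsubseteq z'$ and $\lambda(z)\subseteq\lambda(z')$. On a saturated set, $\lambda$ is a $\Sigma$-labelling. If $A\subseteq Z$ is saturated, so is $A\cup\{\infty\}$, since $\lambda(\infty)$ contains every label.

**Lemma 6.6.** *Suppose that:*

1. *some saturated set $A_0\subseteq P$ containing $P\setminus Z$ is a model of $T$;*
2. *each $z\in Z$ belongs to a saturated set $A_z\subseteq Z$ such that $A_z\cup\{\infty\}$ is a model of $T$.*

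*Then every formula of $\Sigma\cap{\sf Sim}(T)$ holds throughout $F$.*

*Proof.* Let $\mathcal A$ consist of $A_0$ and the sets $A_z\cup\{\infty\}$. Its members cover $F$, so by Lemma 3.2 it suffices to show that $\mathcal A$ is witnessed. Fix $a\in A\in\mathcal A$. The constant map with value $\infty$ is an arrow from $A$ to any $A_z\cup\{\infty\}$.

For (W1), choose $x\succcurlyeq a$ where $\varphi$ holds and $\psi$ fails. If $x=a$, use the identity. If $x=\infty$, use a constant map. Otherwise $x$ is a shortcut. Map $A\cap\langle a\rangle$ to $x$, and map the rest of $A$ to $\infty$. This map into $A_x\cup\{\infty\}$ is monotone because $\infty\sqsubseteq x$. By (1), it is an arrow.

For (W2), choose $a\preccurlyeq x\sqsubseteq z$ where $\varphi$ fails at $z$. If $z\in Z\cup\{\infty\}$, use the constant map into a member of $\mathcal A$ containing both $\infty$ and $z$. Otherwise $x\notin Z\cup\{\infty\}$, since this set is upward closed under $\sqsubseteq$. Then $x=a$ and $A=A_0$. Also $z\in A_0$, so the identity suffices. ∎

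**Proposition 6.7.** *Suppose that for every $n$ there is a scaffold with $G\notin\mathcal K_T$ that satisfies the hypotheses of Lemma 6.6 for every valuation and every $\Sigma$ of size at most $n$. Then no logic between ${\sf Geo}(T)$ and ${\sf Sim}(T)$ is finitely axiomatizable. If the scaffolds have no caps, the same holds between ${\sf Geo}(T)$ and ${\sf Sim}(T)+\mathbf{GD}$.*

*Proof.* Suppose that $\Lambda$ is a finitely axiomatizable logic in the relevant interval. Its axioms follow from a finite set $\Gamma\subseteq{\sf Sim}(T)$, together with **GD** in the second case. Let $n$ be the number of subformulas of $\Gamma$, and take the corresponding scaffold.

By Lemmas 6.2 and 6.6, its frame validates $\Lambda$. But $\alpha\in\Lambda$ by Lemma 6.3, contradicting Lemma 6.4. ∎

## 7. Non-finite Axiomatizability

We use the following consequence of Kruskal's theorem [7]: every infinite set of pairwise non-isomorphic finite trees has a member that is isomorphic to a subtree of infinitely many members.

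**Theorem 7.1.** *If $\mathcal K_T$ has infinitely many obstructions, then no logic between ${\sf Geo}(T)$ and ${\sf Sim}(T)+\mathbf{GD}$ is finitely axiomatizable.*

*Proof.* Choose an obstruction $G$ that embeds in arbitrarily large obstructions $\pi$, and identify it with its copy in $\pi$. Every leaf of $\pi$ belongs to $G$. Otherwise deleting that leaf would give a member of $\mathcal K_T$ containing $G$. Thus $\pi$ has at most $|G|$ leaves and at most $|G|$ branching nodes.

Fix $n$ and put $m=2^n+1$. A sufficiently large such $\pi$ contains consecutive nodes
$$x_0,\ w_1,\ x_1,\ \dots,\ w_m,\ x_m,$$
none of which is the root or belongs to $G$, and each of which has exactly one child. Take $P=\pi$ and $U=\{w_1,\dots,w_m\}$. This is a scaffold without caps, and $Z=\langle w_1\rangle$.

Given a valuation and $\Sigma$ with $|\Sigma|\le n$, choose an absorbing $w\in U$ by Lemma 6.5. Let $A_0$ result from $\pi$ by deleting all strict successors of $w$. It contains $P\setminus Z$. It is saturated, because $w$ can replace any deleted successor. It is a proper connected subtree of $\pi$, so it is a model of $T$.

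For $z\in Z$, take $A_z=\langle z\rangle$, which is saturated. Then $A_z\cup\{\infty\}$ is isomorphic to $\langle z\rangle$ together with the parent of $z$. This connected subtree omits the root of $\pi$, so it too is a model of $T$. Apply Proposition 6.7. ∎

Theorem 7.1 does not cover directedness, whose tree models are just the chains. For such theories we use caps. A *kite* is a poset consisting of a nonempty finite stem, followed by two mutually incomparable nonempty finite chains, followed by a greatest element. Kites are lattices.

**Theorem 7.2.** *If every kite is a model of $T$ but some tree is not, then no logic between ${\sf Geo}(T)$ and ${\sf Sim}(T)$ is finitely axiomatizable.*

*Proof.* By Lemma 2.3(1), all finite chains are models. Every tree embeds in a full binary tree, so some full binary tree $G$ is outside $\mathcal K_T$.

Fix $n$ and put $m=2^n+1$. Form $\pi$ by replacing each edge from $u$ to a child $v$ in $G$ with a fresh path
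$$u,\ w_1,\ x_1,\ \dots,\ x_{m-1},\ w_m,\ v.$$
The nodes $w_i$ on all these paths are the shortcuts. For every non-leaf $u\in G$, add a cap $t_u$ above the last shortcuts on the two edges leaving $u$, and above all their predecessors.

The nodes of $G$ below $t_u$ are exactly those $\sqsubseteq u$. Hence incomparable nodes of $G$ have no common successor, and we have a scaffold. Here $Z=P\setminus\{\rho\}$.

Given a valuation and $\Sigma$ with $|\Sigma|\le n$, choose an absorbing shortcut on every edge. For a cap $z$, put $A_z=\{z\}$. For $z\in\pi$, let $v$ be the least node of $G$ with $z\sqsubseteq v$. Let $A_z$ consist of:

- the path from $z$ to $v$;
- if $v$ is not a leaf, the two paths from $v$ to the chosen shortcuts on the edges leaving $v$, and the cap $t_v$.

Both $A_z$ and, for $z\in Z$, the set $A_z\cup\{\infty\}$ are chains or kites. So they are models of $T$.

It remains to check saturation, which is trivial when $z$ is a cap. Let $z\in\pi$, and suppose that $y\in A_z$ has a successor $y'\notin A_z$. There are two cases.

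If $y'\in\langle v\rangle$, then $y\sqsubseteq w\sqsubseteq y'$ for one of the two chosen shortcuts $w$. This $w$ belongs to $A_z$, and $\lambda(y')\subseteq\lambda(w)$.

Otherwise $y\sqsubset v$ and $y'=t_u$, where $u$ is the parent of $v$ in $G$. Let $w$ be the last shortcut on the edge from $u$ to $v$. Then $w\in A_z$, $y\sqsubseteq w$ and $t_u\preccurlyeq w$. So again $\lambda(y')\subseteq\lambda(w)$.

Take $A_0=A_\rho$ and apply Proposition 6.7. ∎

## 8. The Classification

**Lemma 8.1.** *If $T$ forks, then either all kites or all the trees $Y_n$ are models of $T$.*

*Proof.* Take a copy of $Y_{2n}$ in a model, with branches $a_1,\dots,a_{2n}$ and $b_1,\dots,b_{2n}$.

If $a_n,b_n$ have a common successor $t$, then the stem, the first halves of the branches and $t$ form an induced kite. This kite is a model by Lemma 2.3(1). Otherwise Lemma 2.3(2) applies to the stem and the second halves of the branches, and gives $Y_n\in\mathcal K_T$.

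One alternative occurs for infinitely many $n$. Smaller kites or trees are then models by Lemma 2.3. ∎

*Proof of Theorem A.* Suppose first that all trees are models of $T$. Every rooted model of the theory of all trees is a directed union of finite trees, and hence a model of $T$. Theorem 5.3 and Corollary 5.4 give ${\sf Sim}(T)\subseteq{\sf IS4}$. Since ${\sf IS4}\subseteq{\sf Bi}(T)\subseteq{\sf Sim}(T)$, the three logics coincide.

Now suppose that some tree is not a model. If all kites are models, apply Theorem 7.2. Otherwise, by Lemma 8.1, $\mathcal K_T$ contains every $Y_n$, and hence every tree with at most two leaves.

We claim that $\mathcal K_T$ has infinitely many obstructions. If not, let $k$ bound their sizes. Take any full binary tree and subdivide each edge $k$ times. Its connected subtrees of size at most $k$ have at most two leaves, so none is an obstruction. The subdivided tree therefore belongs to $\mathcal K_T$. Every tree embeds in one of this form, a contradiction. Theorem 7.1 now applies. ∎

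*Proof of Theorem B.* The equality and the axiomatization are Theorem 5.3. If there are finitely many obstructions, this axiomatization is finite. Otherwise apply Theorem 7.1, noting that $\mathcal K_{T_{\mathcal K}}=\mathcal K$. ∎

*Proof of Theorem C.* Suppose that some point of a model has two incomparable successors. The quotient poset of this model is a retract of it, and hence also a model. Stretching the three points shows that $T$ forks, so Theorem A applies.

Otherwise all cones of models of $T$ are totally preordered, and ${\sf IS4.3}\subseteq{\sf Bi}(T)$ by Corollary 5.4. Stretching the one-point model gives all finite chains, and directed unions give all rooted linear orders. Theorem 5.3 and Corollary 5.4 then give ${\sf Sim}(T)\subseteq{\sf IS4.3}$. ∎

**Corollary 8.2.** *Let $T$ be the theory of preorders satisfying one of the following conditions:*

1. *any two successors of a point have a common successor;*
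2. *among any $n+1$ successors of a point, two are comparable, where $n\ge2$;*
3. *among any $n+1$ successors of a point, two have a common successor, where $n\ge2$.*

*Then neither ${\sf Bi}(T)$ nor ${\sf Sim}(T)$ is finitely axiomatizable. In cases (2) and (3), this remains true after adding **GD**.*

*Proof.* Each theory excludes a root with sufficiently many children. In case (1), all kites are models, so Theorem 7.2 applies. In the other cases every $Y_k$ is a model. As in the proof of Theorem A, there are infinitely many obstructions, so Theorem 7.1 applies. ∎

**Remark 8.3.** Theorem A needs both long stems and long branches. The trees that branch only at the root have a single obstruction: a two-element stem followed by two leaves. The trees consisting of a chain followed by leaves also have a single obstruction: a root with branches of lengths one and two. By Theorem B, both classes give finitely axiomatizable proper extensions of $\sf IS4$.

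## 9. Concluding Remarks

We have determined when Simpson's logic is finitely axiomatizable for three classes of theories of preorders: those that fork, the universal theories of trees, and the stretchable theories. The same answers hold for the birelational logics. In particular, the classical sequence ${\sf S4}\subset{\sf S4.2}\subset{\sf S4.3}$ has finitely axiomatizable intuitionistic counterparts at its ends, but none in the middle. Corollary 8.2 also gives natural extensions of the Gödel logic $\sf GS4$ of [1] that are not finitely axiomatizable.

These results do not classify all geometric theories. For a theory that does not fork and is not of the form $T_{\mathcal K}$, Theorem 7.1 still gives a necessary condition for finite axiomatizability, but we have no general sufficient one. Interval orders are a natural next case. Our frames also bound the size of possible axioms rather than their number of variables. It remains to determine which of these logics have infinite axiomatizations in finitely many variables.
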